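\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\def\R{{\mathbb{R}}}
\def\bZ{{\mathbb{Z}}}
\def\bN{{\mathbb{N}}}
\def\cA{{\mathscr{A}}}
\def\cB{{\mathscr{B}}}
\def\cC{{\mathscr{C}}}
\def\cH{{\mathscr{H}}}
\def\ve{\varepsilon}
\def\lec{\lesssim}
\def\WLD{{\mathscr{B}_{\mathrm{WLD}}}}
\def\LS{{\mathscr{B}_{\mathrm{LS}}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Weak lower density and local symmetry]{The weak lower density condition and local symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Azzam and Hyde that an Ahlfors $d$-regular set in $\R^n$ satisfying the weak lower density condition is uniformly rectifiable.

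We verify the local symmetry condition of David and Semmes directly. Where the lower density bound holds but symmetry fails, two balls can be joined to form a set $U$ with $\cH^d_\delta(U)$ substantially larger than $(\diam U)^d$. Such sets satisfy a Carleson estimate, because each one accounts for part of the growth of the bounded monotone quantity $\cH^d_\delta$ as $\delta$ decreases. The same observation proves Azzam and Hyde's quantitative upper density theorem in doubling metric spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E\subseteq\R^n$ be a Borel set of finite $d$-dimensional Hausdorff measure. By the work of Besicovitch \cite{Bes38}, Marstrand \cite{Mar61} and Mattila \cite{Mat75}, $E$ is $d$-rectifiable provided
\[
\lim_{r\to0}\frac{\cH^d(E\cap B(x,r))}{(2r)^d}=1\quad\mbox{for $\cH^d$-a.e. $x\in E$}.
\]
The upper limit here is at most $1$ almost everywhere in any case \cite[2.10.19]{Federer}, so this is really a hypothesis on the lower density. Preiss \cite{Pr87} later showed, through a deep study of uniform measures, that any positive finite limit suffices.

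This note concerns a quantitative form of the density one theorem. A closed set $E\subseteq\R^n$ is {\it $C_0$-Ahlfors $d$-regular} if
\[
C_0^{-1}r^d\le\cH^d(E\cap B(x,r))\le C_0r^d\quad\mbox{for $x\in E$ and $0<r<\diam E$}.
\]
It is {\it uniformly rectifiable} (UR) if, in addition, there are $L,c>0$ such that each of these sets $E\cap B(x,r)$ meets some $L$-Lipschitz image of $B(0,r)\subseteq\R^d$ in measure at least $cr^d$. We call $\cA\subseteq E\times(0,\infty)$ a {\it Carleson set} if, for some $C$ and all $x_0\in E$ and $0<R<\diam E$,
\begin{equation}\label{e:carleson}
\int_0^R\cH^d\big(\{x\in E\cap B(x_0,R):(x,r)\in\cA\}\big)\,\frac{dr}{r}\le CR^d.
\end{equation}

David and Semmes \cite{DS91,DS93} found many characterizations of UR in terms of Carleson sets. Two basic ones are the {\it bilateral weak geometric lemma} (BWGL), which asks that $E$ be close to a plane in most balls, and the {\it local symmetry condition} (LS), which asks that in most balls $E$ be nearly symmetric about each of its points. They also introduced the weak constant density condition, a quantitative counterpart of Preiss' hypothesis, and Tolsa \cite{Tol15} completed the proof that it implies UR. See \cite{Kra24,BHS26} for recent work on that condition in metric spaces.

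Azzam and Hyde showed that a one-sided bound is enough if it is imposed on Hausdorff content. Our purpose is to give a simple proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{AH22}}]\label{t:WLD}
Suppose $E\subseteq\R^n$ is $C_0$-Ahlfors $d$-regular. Given $\ve>0$, say that a pair $(x,r)\in E\times(0,\infty)$ belongs to $\WLD(\ve)$ if
\[
\cH^d_\infty(E\cap B(y,t))<(2t)^d-\ve(2r)^d
\]
for some $y\in E\cap B(x,r)$ and some $0<t<r$. Assume the {\rm weak lower density condition (WLD)}: for every $\ve>0$, $\WLD(\ve)$ is a Carleson set. Then $E$ is UR.
\end{theorem}

The proof in \cite{AH22}, which is the only earlier one we know of, approximates $E$ in most balls by supports of uniform measures. This takes a geometric martingale argument, a theory of weak limits for the non-additive set functions $\cH^d_\delta$ based on the Choquet integral, and two compactness arguments. It then appeals to \cite{Tol15}, which relies on Preiss' results on uniform measures, on Riesz transform estimates, and on the theorem that BWGL implies UR.

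Of all this we keep only the last item, in its equivalent form for LS (Theorem \ref{t:DS} below). The passage from WLD to LS is elementary and has two steps.
\begin{enumerate}
\item Suppose $y,z\in E$ and $2y-z$ is far from $E$. Take the part of $E$ in a ball about $y$ that just misses $z$. The part of $E$ near $z$ can be added to it without the diameter exceeding that of the ball. If both parts have nearly maximal content, their union $U$ has $\cH^d_\delta(U)>(\diam U)^d$ with room to spare.
\item Any fine cover of $E$ can then be made cheaper by merging the sets that meet $U$ into one. The savings at a given scale are bounded by an increment of $\delta\mapsto\cH^d_\delta$, and these increments telescope.
\end{enumerate}
The first step is the reflection argument of Marstrand \cite{Mar61} and Mattila \cite{Mat75}, with $\cH^d_\delta$ in place of Hausdorff measure. The second quantifies the classical proof that upper densities are at most $1$. What we add is the telescoping estimate, and the observation that it applies to sets of any shape, and hence to Marstrand's sets.

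The second step also gives the other theorem of \cite{AH22}. It was proved there by adapting the martingales of Schul \cite{Sch07}, and it is the closest precursor of our packing argument. We do not need it for Theorem \ref{t:WLD}. Below, {\it $C$-doubling} means that every ball has a cover by $C$ balls with half its radius.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{AH22}}]\label{t:upper}
Let $s>0$, $A\ge1$ and $\ve,\rho\in(0,1)$. In a compact $C$-doubling metric space $X$, choose a maximal $2^{-k}$-separated set $X_k$ for each $k\in\bN$, and put $\cB=\{B(x,2^{-k}):x\in X_k,\ k\in\bN\}$. Then
\[
\sum\left\{r_B^s:B\in\cB,\ \frac{\cH^s_{\rho r_B}(X\cap AB)}{(2Ar_B)^s}>1+\ve\right\}
\lec_{C,A}\frac{\log\frac{2}{\min\{\rho,\ve/s\}}}{\ve}\,\cH^s(X).
\]
\end{theorem}

The arXiv version of \cite{AH22} prints $(2r_B)^s$ in the denominator. A line segment shows that the factor $A$ is needed when $A>1$, and the normalization above is the one used in \cite[Section 4]{AH22}.

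\section{Notation}

We write $a\lec b$ when $a\le Cb$ for a constant $C$, and $a\sim b$ when $a\lec b\lec a$. Subscripts show what $C$ depends on, except that dependence on $n$, $d$ and $C_0$ is suppressed. Balls are closed, $r_B$ is the radius of $B$, and $AB$ is the concentric ball of radius $Ar_B$. Since Theorem \ref{t:WLD} is trivial for $d=n$, we take $d$ to be an integer with $1\le d<n$.

For a subset $U$ of a metric space, $s>0$ and $0<\delta\le\infty$,
\[
\cH^s_\delta(U)=\inf\Big\{\sum_j(\diam S_j)^s:U\subseteq\bigcup_jS_j,\ \diam S_j\le\delta\Big\}.
\]
This is nonincreasing in $\delta$, and $\cH^s(U)=\sup_\delta\cH^s_\delta(U)$.

We use two simple facts about a $C_0$-Ahlfors $d$-regular set $E$. First, $\cH^d(E\cap B(x,r))\lec r^d$ for $x\in E$ and all $r>0$, including $r\ge\diam E$. Second, for $\lambda\ge1$,
\begin{equation}\label{e:dilate}
\cA\mbox{ is Carleson}\quad\Longrightarrow\quad\{(x,r):(x,\lambda r)\in\cA\}\mbox{ is Carleson}.
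\end{equation}
Indeed, changing variables in \eqref{e:carleson} only adds the range $R\le r\le\lambda R$, which contributes at most $C_0R^d\log\lambda$.

\section{Merging covers}

In this section $X$ is any metric space with $\cH^s(X)<\infty$, and $h(\delta)=\cH^s_\delta(X)$.

\begin{lemma}\label{l:merge}
Let $0<\delta\le D$. Suppose $U_1,\dots,U_m\subseteq X$ have diameter at most $D$, and $\dist(U_i,U_j)>\delta$ for $i\ne j$. Then
\[
\sum_{i=1}^m\Big(\cH^s_\delta(U_i)-(\diam U_i+2\delta)^s\Big)\le h(\delta)-h(3D).
\]
\end{lemma}

\begin{proof}
Let $\cC$ be a countable cover of $X$ by sets of diameter at most $\delta$. No member of $\cC$ meets two of the $U_i$. So $\cC$ is partitioned into the families $\cC_i$ of sets that meet $U_i$, for $1\le i\le m$, and the family $\cC_0$ of remaining sets. The union of $\cC_i$ has diameter at most $\diam U_i+2\delta\le3D$. These $m$ unions together with $\cC_0$ cover $X$, so
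\[
h(3D)\le\sum_{S\in\cC_0}(\diam S)^s+\sum_{i=1}^m(\diam U_i+2\delta)^s.
\]
Since $\cC_i$ covers $U_i$, we also have $\cH^s_\delta(U_i)\le\sum_{S\in\cC_i}(\diam S)^s$. Adding these inequalities,
\[
h(3D)+\sum_{i=1}^m\cH^s_\delta(U_i)\le\sum_{S\in\cC}(\diam S)^s+\sum_{i=1}^m(\diam U_i+2\delta)^s.
\]
Now take the infimum over $\cC$.
\end{proof}

\begin{lemma}\label{l:telescope}
Let $0<a<b$ and $J=\lceil\log_2(b/a)\rceil$. Then both
\[
\sum_{k\in\bZ}\big(h(a2^{k})-h(b2^{k})\big)\quad\mbox{and}\quad\int_0^\infty\big(h(ar)-h(br)\big)\,\frac{dr}{r}
\]
are at most $J\cH^s(X)$.
\end{lemma}

\begin{proof}
The function $h$ is nonincreasing with values in $[0,\cH^s(X)]$. Hence the numbers $\Delta_k=h(a2^k)-h(a2^{k+1})$ are nonnegative and add up to at most $\cH^s(X)$. The $k$th term of the series is at most $\Delta_k+\dots+\Delta_{k+J-1}$, which gives the first bound. For the second, apply the first to $\theta a$ and $\theta b$, and integrate over $\theta\in[1,2]$ against $d\theta/\theta$.
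\end{proof}

\section{Proof of Theorem \ref{t:WLD}}

Let $E\subseteq\R^n$ be $C_0$-Ahlfors $d$-regular. For $0<\eta<1$, let $\LS(\eta)$ consist of the pairs $(x,r)\in E\times(0,\infty)$ such that
\[
\dist(2y-z,E)>\eta r\quad\mbox{for some }y,z\in E\cap B(x,r).
\]
The set $E$ satisfies LS if $\LS(\eta)$ is a Carleson set for every $\eta\in(0,1)$. The one external result we use is the following.

\begin{theorem}[David and Semmes {\cite[Chapter I.2]{DS93}}]\label{t:DS}
An Ahlfors $d$-regular set in $\R^n$ that satisfies LS is UR.
\end{theorem}

For readers who know only the BWGL form of this criterion, Appendix \ref{s:appendix} recalls the short deduction. Theorem \ref{t:WLD} is an immediate consequence of Theorem \ref{t:DS} and the next proposition.

\begin{proposition}\label{p:LS}
Let $0<\eta<1$, and set
\[
\kappa=\frac{\eta^2}{64},\qquad\ve=\frac12\Big(\frac{\kappa}{4}\Big)^d.
\]
If $\WLD(\ve)$ is a Carleson set, then so is $\LS(\eta)$.
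\end{proposition}

We fix these values of $\eta$, $\kappa$ and $\ve$ for the rest of the section.

\begin{lemma}\label{l:reflect}
If $(x,r)\in\LS(\eta)$ and $(x,2r)\notin\WLD(\ve)$, then there is a set $U\subseteq E\cap B(x,3r)$ with
\[
\cH^d_{\kappa r}(U)\ge(\diam U)^d+(\kappa r)^d.
\]
\end{lemma}

\begin{proof}
By scaling we may assume $r=1$. Pick $y,z\in E\cap B(x,1)$ so that $z'=2y-z$ satisfies $\dist(z',E)>\eta$. Put $\ell=|y-z|=|y-z'|$. Since $y\in E$, we have $4\kappa<\eta<\ell\le2$. Thus $t=\ell-3\kappa$ satisfies $\kappa<t<2$. Let
\[
V=E\cap B(y,t),\qquad W=E\cap B(z,\kappa),\qquad U=V\cup W\subseteq E\cap B(x,3).
\]

We claim that $\diam U\le2t$. Both $V$ and $W$ have diameter at most $2t$, so it is enough to consider $v\in V$ and $w\in W$. As $y$ is the midpoint of $z$ and $z'$, the parallelogram law gives
\[
|v-z|^2=2|v-y|^2+2\ell^2-|v-z'|^2\le4\ell^2-\eta^2\le(2\ell-8\kappa)^2,
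\]
where the last step uses $32\ell\kappa\le64\kappa=\eta^2$. Hence $|v-w|\le2\ell-7\kappa<2t$, as claimed.

Next, $\dist(V,W)\ge\ell-t-\kappa=2\kappa$, so no set of diameter at most $\kappa$ meets both $V$ and $W$. Using this and then $(x,2)\notin\WLD(\ve)$, we get
\[
\cH^d_\kappa(U)\ge\cH^d_\infty(V)+\cH^d_\infty(W)\ge(2t)^d+(2\kappa)^d-2\cdot4^d\ve.
\]
Since $2\cdot4^d\ve=\kappa^d$, the right side is at least $(\diam U)^d+\kappa^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:LS}]
Let
\[
\cA=\{(x,r)\in\LS(\eta):(x,2r)\notin\WLD(\ve)\}.
\]
By \eqref{e:dilate}, the rest of $\LS(\eta)$ lies in a Carleson set, so it suffices to prove \eqref{e:carleson} for $\cA$. Fix $x_0\in E$ and $0<R<\diam E$. Put $X=E\cap B(x_0,4R)$ and $h(\delta)=\cH^d_\delta(X)$, and note that $\cH^d(X)\lec R^d$. Choose $\tau\in(0,\kappa]$, depending only on $\eta$ and $d$, so that
\begin{equation}\label{e:tau}
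(u+2\tau)^d\le u^d+\kappa^d/2\quad\mbox{for }0\le u\le6.
\end{equation}

For $0<r<R$, let $F_r=\{x\in E\cap B(x_0,R):(x,r)\in\cA\}$, and let $x_1,\dots,x_m$ be a maximal $7r$-separated subset of $F_r$. The balls $B(x_i,7r)$ cover $F_r$, so $\cH^d(F_r)\lec mr^d$.

Lemma \ref{l:reflect} provides a set $U_i\subseteq X\cap B(x_i,3r)$ for each $i$. These sets have diameter at most $6r$ and mutual distances at least $r$. By that lemma, \eqref{e:tau} and $\cH^d_{\tau r}\ge\cH^d_{\kappa r}$, they satisfy
\[
\cH^d_{\tau r}(U_i)-(\diam U_i+2\tau r)^d\ge(\kappa r)^d/2.
\]
Lemma \ref{l:merge}, with $\delta=\tau r$ and $D=6r$, now gives
\[
\cH^d(F_r)\lec mr^d\le2\kappa^{-d}\big(h(\tau r)-h(18r)\big).
\]
Therefore, by Lemma \ref{l:telescope},
\[
\int_0^R\cH^d(F_r)\,\frac{dr}{r}\lec_\eta\cH^d(X)\lec R^d.
\]
This proves the proposition, and with it Theorem \ref{t:WLD}.
\end{proof}

\section{Proof of Theorem \ref{t:upper}}

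We may assume $\cH^s(X)<\infty$. Let $h(\delta)=\cH^s_\delta(X)$ and $\tau=\min\{\rho,\ve/(4s)\}$, so that $(1+\tau)^s\le e^{\ve/4}\le1+\ve/2$.

Fix $r=2^{-k}$, and let $Y_k\subseteq X_k$ be the set of centers of the balls of radius $r$ that occur in the sum. Let $x_1,\dots,x_m$ be a maximal $3Ar$-separated subset of $Y_k$. Since $X$ is doubling, $\#Y_k\lec_{C,A}m$. The sets $U_i=B(x_i,Ar)$ have diameter at most $2Ar$ and mutual distances at least $Ar>\tau r$. Moreover,
\[
\cH^s_{\tau r}(U_i)-(\diam U_i+2\tau r)^s\ge\big(1+\ve-(1+\tau)^s\big)(2Ar)^s\ge\frac{\ve}{2}\,r^s.
\]
By Lemma \ref{l:merge},
\[
2^{-ks}\,\#Y_k\lec_{C,A}\ve^{-1}\big(h(\tau2^{-k})-h(6A2^{-k})\big).
\]
Summing over $k$ with Lemma \ref{l:telescope} gives a constant multiple of $\ve^{-1}\lceil\log_2(6A/\tau)\rceil\cH^s(X)$, which is the required bound. \qed

\appendix

\section{Local symmetry and the bilateral weak geometric lemma}\label{s:appendix}

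This appendix is not needed if Theorem \ref{t:DS} is taken as quoted. It records the known fact, due to David and Semmes, that LS implies BWGL. This shows that Theorem \ref{t:DS} rests only on a criterion that \cite{Tol15}, and hence \cite{AH22}, also uses. Let
\[
b\beta_E(x,r)=\frac1r\inf_P\Big(\sup_{y\in E\cap B(x,r)}\dist(y,P)+\sup_{y\in P\cap B(x,r)}\dist(y,E)\Big),
\]
where $P$ ranges over the $d$-planes. BWGL is the condition that $\{b\beta_E>\ve\}$ is a Carleson set for all $\ve>0$. An Ahlfors $d$-regular set satisfying it is UR \cite[Theorem I.2.4 and Chapter II.2]{DS93}. The pairs $(x,r)$ with $Ar\ge\diam E$ form a Carleson set for any $A>1$. So, by \eqref{e:dilate}, Theorem \ref{t:DS} follows from the next lemma.

\begin{lemma}
For each $\ve>0$ there is $A=A(\ve,n,d,C_0)>1$ such that, for every $C_0$-Ahlfors $d$-regular set $E\subseteq\R^n$ and $x\in E$, we have $b\beta_E(x,r)\le\ve$ whenever $Ar<\diam E$ and $(x,Ar)\notin\LS(A^{-2})$.
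\end{lemma}

\begin{proof}
If not, then after translating and scaling there are $C_0$-Ahlfors $d$-regular sets $E_j\ni0$ with $\diam E_j>j$ and $b\beta_{E_j}(0,1)>\ve$, such that $\dist(2y-z,E_j)\le1/j$ for all $y,z\in E_j\cap B(0,j)$. By the standard compactness of Ahlfors regular sets (see \cite[Chapter III.5]{DS93}), a subsequence converges locally in Hausdorff distance to an unbounded Ahlfors $d$-regular set $F\ni0$. This set is invariant under the reflection $z\mapsto2y-z$ for every $y\in F$.

Consider the closed subgroup $G=\{v\in\R^n:F+v=F\}$. Composing the reflections in $0$ and in $y\in F$ shows that $2y\in G$. Thus $2F\subseteq G\subseteq F$, and so $\cH^d(G\cap B(0,r))\sim r^d$ for all $r>0$. Like any closed subgroup of $\R^n$, $G$ is the sum of a linear subspace $P$ and a discrete subgroup $\Lambda$ of $P^\perp$. Small values of $r$ force $\dim P=d$, and large values then force $\Lambda=\{0\}$. Hence $F=G=P$. So $b\beta_{E_j}(0,1)\to0$ along the subsequence, a contradiction.
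\end{proof}

\end{document}
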